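\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[sort]{cite}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}

\newcommand*\E{\mathcal E}
\newcommand*\id{\textup{\textsf{id}}}
\newcommand*\zero{\mathbf 0}
\newcommand*\step[1]{\xrightarrow{#1}}

\begin{document}

\title{Lossy Relations for Energy Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of \'Esik, Fahrenberg, Legay and
  Quaas on deciding reachability and B\"uchi acceptance in energy
  automata.  Once runs may discard energy, energy functions become
  binary relations, and both problems are solved by one transitive
  closure.  This replaces the theory of Kleene algebras and semimodules
  by two elementary lemmas.  The original B\"uchi statement needs a
  correction when energy is unbounded: we give a counterexample and
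  prove the statement under a hypothesis which is necessary and
  sufficient.  For piecewise affine functions, we lower the complexity
  bound from exponential to polynomial time.
\end{abstract}

\section{Introduction}

\emph{Energy problems} ask whether a system which gains and spends a
resource can reach a goal, or reach it again and again, without
exhausting its supply~\cite{BFLMS08}.  \'Esik, Fahrenberg, Legay and
Quaas~\cite{EFLQ13} gave a common model for many such problems, the
\emph{energy automaton}.  Each transition carries a function from the
energy before it to the energy after it, and a surplus at the input is
passed on undiminished to the output.  Their main theorem says that
reachability and B\"uchi acceptance in these automata are decidable,
under an effectiveness assumption on the functions.

\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[->,>=stealth',auto,initial text=]
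    \node[state,initial] (s) at (0,0) {$s$};
    \node[state,accepting] (t) at (3.5,0) {$t$};
    \path (s) edge[loop above] node {$x\mapsto x+1$} (s);
    \path (s) edge node {$x\mapsto x$} (t);
    \path (t) edge[loop above] node {$h$} (t);
  \end{tikzpicture}
  \caption{The energy automaton $A_h$, with initial energy $0$}
  \label{fi:example}
\end{figure}

Figure~\ref{fi:example} shows a device which charges in state $s$ for as
long as it likes and then moves to $t$ to work.  Each round of work
changes its energy from $x$ to $h(x)$, which must not be negative.  If
$h(x)=2x-3$, the device can charge three times and then work forever.
If $h(x)=x-1$, it can work for any given number of rounds, but not
forever.

Our proof lets a transition labeled $f$ lead from $x$ to \emph{any} real
$y$ with $0\le y\le f(x)$.  Maximum, composition and star of energy
functions then become union, composition and iteration of relations, and
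the textbook algorithm for transitive closure summarizes all finite
runs.  An accepting infinite run is an infinite chain in one of the
resulting relations, and the relation of $f$ has such a chain from $x$
exactly when $f(x)\ge x$.  No algebraic identities, infinite products or
rearrangements of loops are needed.

We obtain the reachability theorem under its original hypothesis.  The
B\"uchi theorem is false as printed in~\cite{EFLQ13}: its criterion
accepts $A_h$ for $h(x)=x-1$, and its hypothesis does not imply
decidability.  We prove it under a hypothesis which is also necessary,
so our version covers every class of functions for which the original
claim is true.  For $n$ states and $m$ transitions it uses $O(m+n^3)$
operations on functions, compared to $O(m+n^4)$ in~\cite{EFLQ13}.

\smallskip\noindent\textit{Structure of the Paper.}\quad
Section~\ref{se:automata} defines the model.  Section~\ref{se:relations}
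translates functions into relations, and Section~\ref{se:decide} deduces
the main theorem.  Section~\ref{se:unbounded} contains the
counterexamples.  The appendix proves two supplements which the main
theorem does not use: the polynomial time bound, and the matrix formulas
of~\cite{EFLQ13} in corrected form.

\smallskip\noindent\textit{Related Work.}\quad
The proof in~\cite{EFLQ13} shows that energy functions form a
star-continuous Kleene algebra, adds a semimodule with an infinite
product, and lifts both to matrices.  A second argument there treats
B\"uchi acceptance by removing and repeating loops.  The algebraic proof
was later reorganized around $^*$-continuous Kleene
$\omega$-algebras~\cite{EFL15a,EFL15b,EFLQ17}.  From~\cite{EFLQ13} we
take the star operation, the estimates on iterates of an energy
function, the shape of the B\"uchi criterion, and the use of the
Floyd--Warshall algorithm, here in the form due to McNaughton and
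Yamada~\cite{MY60}.  The observation on suprema in the proof of
Lemma~\ref{le:rel} corresponds to local $^*$-closedness and
$\top$-continuity in~\cite{EFL15b}.

Discarding resources is familiar from lossy counter
machines~\cite{Mayr03}, and relations between initial and final energies
are used for timed automata in~\cite{BBFLMR18}.  Reading $\infty$ as a
set of finite values is the viewpoint of Karp and Miller~\cite{KM69} and
of the ideal completions in~\cite{BFG20}, where repeated coverability
also comes with an additional effectiveness hypothesis.  Our
contribution is to notice that the lossy reading turns the operations on
energy functions exactly into those on relations, and that this is all
the theorem needs.

For integer weights, algorithms of Bellman--Ford type solve energy
problems in polynomial time, without~\cite{BFLMS08} and
with~\cite{DFS22} B\"uchi conditions.  We adapt this method to the
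piecewise affine functions which arise from one-clock timed
automata~\cite{BFLM10}.

\section{Energy Automata}
\label{se:automata}

A \emph{level} is a non-negative real number.  Let
$L=\{\bot\}\cup[0,\infty]$, where $\bot$ is the least element and stands
for ``undefined''.  For levels $d$, put $\bot+d=\bot$ and
$\infty+d=\infty$.  Note that neither $\bot$ nor $\infty$ is a level.

\begin{definition}
  An \emph{energy function} is a map $f:L\to L$ such that
  \begin{equation}
    \label{eq:gain}\tag{$\ast$}
    f(x+d)\ge f(x)+d\qquad\text{for all levels $x$ and $d$,}
  \end{equation}
  $f(\bot)=\bot$, and $f(\infty)=\sup\{f(x)\mid x\text{ a level}\}$.
  The set of energy functions is denoted $\E$.
\end{definition}

These are the extended energy functions
of~\cite{EFLQ13,EFL15b}.\footnote{As in~\cite{EFL15b}, we omit the
  function which is $\bot$ at every level and $\infty$ at $\infty$.  A
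  transition with this label could never be taken.}  They are monotone.
Except for the constant function $\zero$ with value $\bot$, they tend to
$\infty$.  Condition~\eqref{eq:gain} says that the gain $f(x)-x$ is
non-decreasing.  Hence $\E$ is closed under the three \emph{algebra
  operations}: pointwise maximum $f\vee g$, composition $gf$ (first $f$,
then $g$), and
\begin{equation*}
  f^*(x)=
  \begin{cases}
    x&\text{if }f(x)\le x\,,\\
    \infty&\text{if }f(x)>x\,.
  \end{cases}
\end{equation*}
A \emph{subalgebra} is a subset $\E'\subseteq\E$ which contains $\zero$
and $\id$ and is closed under these operations.

\begin{definition}
  An \emph{$\E'$-automaton} has a finite set $S$ of states and a finite
  set $T\subseteq S\times\E'\times S$ of transitions.  A transition
  $(s,f,t)$ allows a step from $(s,x)$ to $(t,y)$ whenever $x$ and $y$
  are levels with $y\le f(x)$.  A \emph{run} is a finite or infinite
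  sequence of consecutive steps.
\end{definition}

The inputs to both of our problems are an $\E'$-automaton, a state
$s_0$, a level $x_0$ and a set $F\subseteq S$.

\begin{problem}[Reachability]
  Does some finite run from $(s_0,x_0)$ end in $F$?
\end{problem}

\begin{problem}[B\"uchi acceptance]
  Does some infinite run from $(s_0,x_0)$ visit $F$ infinitely often?
\end{problem}

In~\cite{EFLQ13}, runs are defined for labels which are finite at all
levels, and each step must have $y=f(x)$.  This gives the same answers.
Indeed, such an exact run is a run in our sense.  Conversely, if we
follow the transitions of one of our runs without discarding anything,
then by monotonicity we obtain an exact run whose levels are at least as
high.  Our definition also covers labels with $f(x)=\infty$, which allow
any level as output.

When discussing algorithms, we assume that functions, and the levels
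which occur as inputs and values, have finite descriptions.  A term
built from members of $\E'$ counts as a description.  Computing $f(x)$
includes recognizing the values $\bot$ and $\infty$, and tests are
uniform in $f$ and $x$.

\section{The Relations of Energy Functions}
\label{se:relations}

For levels $x$ and $y$, write $x\step f y$ if $y\le f(x)$, and call this
an \emph{$f$-step}.

\begin{lemma}
  \label{le:rel}
  Let $f,g\in\E$, and let $x$ and $z$ be levels.
  \begin{enumerate}
  \item $x\step{f\vee g}z$ iff $x\step f z$ or $x\step g z$.
  \item $x\step{gf}z$ iff $x\step f y\step g z$ for some level $y$.
  \item $x\step{gf^*}z$ iff zero or more $f$-steps followed by one
    $g$-step lead from $x$ to $z$.
  \item There is an infinite chain of $f$-steps from $x$ iff
    $f(x)\ge x$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Item~1 is immediate.  If a set $Y$ of levels is empty (with supremum
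  $\bot$), has a maximum, or is unbounded, then
  \begin{equation*}
    z\le g(\sup Y)\quad\text{iff}\quad z\le g(y)\text{ for some }y\in Y\,.
  \end{equation*}
  In the unbounded case this holds because $g$ is $\zero$ or tends to
  $\infty$.  Item~2 is the instance $Y=\{y\mid x\step f y\}$.

  For item~3, let $Y$ consist of the levels reached from $x$ by zero or
  more $f$-steps.  If $f(x)\le x$, then no $f$-step leaves $[0,x]$, so
  $\max Y=x=f^*(x)$.  Otherwise $f(x)\ge x+d$ for some $d>0$.  Then
  \eqref{eq:gain} gives $x\step f x+d\step f x+2d\step f\cdots$, so $Y$
  is unbounded and $\sup Y=\infty=f^*(x)$.

  For item~4, if $f(x)\ge x$, then $x\step f x$ can be repeated.  If
  $f(x)=\bot$, there is no step at all.  Otherwise $d=x-f(x)>0$, and
  by~\eqref{eq:gain} every $f$-step from a level in $[0,x]$ loses at
  least $d$.  So all chains from $x$ are finite. \qed
\end{proof}

In view of item~4, we define for $v\in L$ the truth value
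\begin{equation}
  \label{eq:omega}
  f^\omega(v):\qquad f(y)\ge y\ \text{ for some level }y\le v\,.
\end{equation}
Thus $f^\omega(\bot)$ is false, and $f^\omega(\infty)$ says that
$f(y)\ge y$ at some level.  If $v$ is a level, then by~\eqref{eq:gain},
$f^\omega(v)$ simply says that $f(v)\ge v$.

\section{Decidability}
\label{se:decide}

Fix an $\E'$-automaton with states $1,\dots,n$ and $m$ transitions,
where $\E'$ is a subalgebra.  Let $C^{(0)}_{st}$ be the maximum of the
labels of the transitions from $s$ to $t$, or $\zero$ if there are none.
For $k=1,\dots,n$, put
\begin{equation}
  \label{eq:closure}
  C^{(k)}_{st}=C^{(k-1)}_{st}\vee
  C^{(k-1)}_{kt}\bigl(C^{(k-1)}_{kk}\bigr)^*C^{(k-1)}_{sk}\,,
\end{equation}
and let $C_{st}=C^{(n)}_{st}\in\E'$.

\begin{lemma}
  \label{le:closure}
  For levels $x$ and $y$, there is a run of positive length from $(s,x)$
  to $(t,y)$ iff $y\le C_{st}(x)$.
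\end{lemma}

\begin{proof}
  We show by induction on $k$ that $y\le C^{(k)}_{st}(x)$ iff there is
  such a run whose intermediate states are all at most $k$.  For $k=0$
  this is Lemma~\ref{le:rel}(1).  For $k>0$, cut a run at its
  intermediate visits to $k$.  Either there is no cut, or we get a piece
  from $s$ to $k$, zero or more pieces from $k$ to $k$, and a piece from
  $k$ to $t$.  All pieces have positive length and intermediate states
  below $k$.  Conversely, such pieces concatenate to a run of the
  required kind.  By the induction hypothesis and
  Lemma~\ref{le:rel}(1--3), this is the relation
  of~\eqref{eq:closure}. \qed
\end{proof}

\begin{theorem}
  \label{th:char}
  Put $v_t=C_{s_0t}(x_0)$.  Reachability holds iff $s_0\in F$ or
  $v_t\ne\bot$ for some $t\in F$.  B\"uchi acceptance holds iff
  $C_{tt}^\omega(v_t)$ is true for some $t\in F$.
\end{theorem}

\begin{proof}
  The first claim is immediate from Lemma~\ref{le:closure}.  For the
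  second, a run visits $F$ infinitely often iff it visits a fixed
  $t\in F$ infinitely often.  Cut the run at these visits.  By
  Lemma~\ref{le:closure}, such a run exists iff some level $y\le v_t$
  starts an infinite chain of $C_{tt}$-steps.  By Lemma~\ref{le:rel}(4),
  this is $C_{tt}^\omega(v_t)$. \qed
\end{proof}

The main theorem follows; compare~\cite[Cor.~1]{EFLQ13}.

\begin{theorem}
  \label{th:main}
  Let $\E'$ be a subalgebra of computable functions in which
  $f(x)\le x$ is decidable.
  \begin{enumerate}
  \item Reachability is decidable for $\E'$-automata.
  \item B\"uchi acceptance is decidable for $\E'$-automata if, and only
    if, $f^\omega(g(x))$ is decidable for given $f,g\in\E'$ and a given
    level $x$.  In particular, it is decidable whenever $f^\omega$ is
    computable from $f$.
  \end{enumerate}
  Both procedures use $O(m+n^3)$ algebra operations, independent of
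  $s_0$, $x_0$ and $F$, and then check at most $n$ conditions on the
  resulting functions.
\end{theorem}

\begin{proof}
  Recurrence~\eqref{eq:closure} produces all $C_{st}$ with $O(m+n^3)$
  operations.  They are terms in the labels and can be evaluated
  recursively, each evaluation of a star requiring one test
  $f(x)\le x$.  Now Theorem~\ref{th:char} gives item~1 and the ``if''
  part of item~2.  For ``only if'', take the automaton with transitions
  $(s,g,t)$ and $(t,f,t)$, where $s\ne t$ and $F=\{t\}$.  By
  Lemma~\ref{le:rel}(4), B\"uchi acceptance from $(s,x)$ is equivalent
  to $f^\omega(g(x))$. \qed
\end{proof}

The condition in item~2 holds for the concrete classes whose complexity
is analyzed in~\cite{EFLQ13}.  Call $f\in\E$ \emph{piecewise affine} if
$[0,\infty\mathclose[$ splits into finitely many intervals, possibly
singletons, with rational endpoints, on each of which $f$ is $\bot$, is
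$\infty$, or has the form $ax+b$ with rational $a\ge1$ and $b$.  Integer
updates $x\mapsto x+b$ are a special case.  The next result, proved in
the appendix, improves the EXPTIME bound of~\cite[Thm.~5]{EFLQ13}.

\begin{theorem}
  \label{th:ptime}
  For piecewise affine labels and rational $x_0$, with all numbers
  written in binary, reachability and B\"uchi acceptance are decidable
  in polynomial time.
\end{theorem}

The PSPACE lower bound mentioned without proof in the conclusion of the
arXiv version of~\cite{EFLQ13} would therefore imply
$\textup{P}=\textup{PSPACE}$.

\section{Unbounded Energy}
\label{se:unbounded}

The omega operation of~\cite{EFLQ13} tests $f(v)\ge v$ for every
$v\ne\bot$.  It differs from~\eqref{eq:omega} only at $v=\infty$, where
it is true for every $f\ne\zero$.  This difference matters.

Let $h(x)=x-1$ for $x\ge1$ and $h(x)=\bot$ for $x<1$, and consider $A_h$
from Fig.~\ref{fi:example}.  A run which enters $t$ does so at a finite
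level, so it cannot stay there forever.  But $v_t=\infty$ and
$h(\infty)=\infty$, so the criteria in~\cite[Thms.~2 and~3]{EFLQ13} both
report B\"uchi acceptance.  With the omega operation used there, the
identity $uf^*=\sup_k uf^k$ of~\cite[Lemma~5]{EFLQ13} fails for
$u=h^\omega$ and $f(x)=x+1$.  The same $h$ refutes the claim
in~\cite[Sect.~5]{EFL15b} that infinite products are $\top$-continuous.

Nor can another algorithm succeed under the original hypothesis alone.

\begin{proposition}
  \label{pr:undec}
  There is a subalgebra of functions, computable exactly on rational
  levels, for which $f(x)\le x$ and $f(x)\ge x$ are decidable for
  rational $x$ but B\"uchi acceptance is undecidable.
\end{proposition}

\begin{proof}
  For a Turing machine $e$ and a level $x$, let $h_e(x)=x$ if $e$ halts
  on empty input within $\lfloor x\rfloor$ steps, and $h_e(x)=h(x)$
  otherwise.  The gain of $h_e$ is non-decreasing, so $h_e\in\E$.  Take
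  the subalgebra generated by $x\mapsto x+1$ and all $h_e$, with terms
  as descriptions.  By structural recursion, every term can be evaluated
  exactly at $\bot$, at $\infty$ and at rational levels, which decides
  both tests.  The automaton $A_{h_e}$ has an accepting infinite run iff
  $h_e(y)\ge y$ for some $y\in\mathbb N$, that is, iff $e$ halts. \qed
\end{proof}

With~\eqref{eq:omega} as the definition of omega, the matrix formulas
of~\cite[Thms.~1 and~2]{EFLQ13} are both correct.  They too follow from
Lemma~\ref{le:rel}; see Proposition~\ref{pr:matrix} in the appendix.

\section{Conclusion}

Energy functions describe relations between levels, and the decision
procedures for energy automata are the transitive closure algorithm
applied to these relations.  Condition~\eqref{eq:gain} ensures that a
loop which gains energy gains without bound, and that a loop which loses
energy must stop.  Since runs never leave the real numbers, the proof
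also identifies the test needed for B\"uchi acceptance when energy is
unbounded.  It does not extend as it stands to functions with slopes
below $1$, whose iterates may converge without reaching their limit.

\begin{thebibliography}{10}

\bibitem{BBFLMR18}
G.~Bacci, P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and
P.-A. Reynier.
\newblock Optimal and robust controller synthesis using energy timed
automata with uncertainty.
\newblock In {\em FM}, 2018. arXiv:1805.00847.

\bibitem{BFG20}
M.~Blondin, A.~Finkel, and J.~Goubault-Larrecq.
\newblock Forward analysis for WSTS, part III: Karp--Miller trees.
\newblock {\em Log. Methods Comput. Sci.}, 16(2), 2020.

\bibitem{BFLM10}
P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, and N.~Markey.
\newblock Timed automata with observers under energy constraints.
\newblock In {\em HSCC}, pp. 61--70, 2010.

\bibitem{BFLMS08}
P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and J.~Srba.
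\newblock Infinite runs in weighted timed automata with energy
constraints.
\newblock In {\em FORMATS}, pp. 33--47, 2008.

\bibitem{DFS22}
S.~Dziadek, U.~Fahrenberg, and P.~Schlehuber-Caissier.
\newblock $\omega$-regular energy problems.
\newblock arXiv:2205.04392.

\bibitem{EFL15a}
Z.~\'Esik, U.~Fahrenberg, and A.~Legay.
\newblock $^*$-continuous Kleene $\omega$-algebras.
\newblock In {\em DLT}, 2015. arXiv:1501.01118.

\bibitem{EFL15b}
Z.~\'Esik, U.~Fahrenberg, and A.~Legay.
\newblock $^*$-continuous Kleene $\omega$-algebras for energy problems.
\newblock In {\em FICS}, 2015. arXiv:1509.03015.

\bibitem{EFLQ13}
Z.~\'Esik, U.~Fahrenberg, A.~Legay, and K.~Quaas.
\newblock Kleene algebras and semimodules for energy problems.
\newblock In {\em ATVA}, 2013. Statement numbers refer to
arXiv:1307.0635.

\bibitem{EFLQ17}
Z.~\'Esik, U.~Fahrenberg, A.~Legay, and K.~Quaas.
\newblock An algebraic approach to energy problems, I and II.
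\newblock {\em Acta Cybernetica}, 23(1):203--228 and 229--268, 2017.

\bibitem{KM69}
R.~M. Karp and R.~E. Miller.
\newblock Parallel program schemata.
\newblock {\em J. Comput. Syst. Sci.}, 3(2):147--195, 1969.

\bibitem{Mayr03}
R.~Mayr.
\newblock Undecidable problems in unreliable computations.
\newblock {\em Theor. Comput. Sci.}, 297:337--354, 2003.

\bibitem{MY60}
R.~McNaughton and H.~Yamada.
\newblock Regular expressions and state graphs for automata.
\newblock {\em IRE Trans. Electronic Computers}, 9(1):39--47, 1960.

\end{thebibliography}

\appendix

\section*{Appendix: Proofs}

\noindent\textbf{Proof of Theorem~\ref{th:ptime}.}\quad
Delete all transitions labeled $\zero$.  By Theorem~\ref{th:char}, it
suffices to do two things in polynomial time: compute $C_{st}(x)$ for a
rational level $x$, and decide $C_{tt}^\omega(\infty)$.

\smallskip\noindent\emph{Computing $C_{st}(x)$.}\quad
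Fix $s$ and $x$.  The \emph{value} of a path of transitions from $s$ is
the result of applying its labels in turn to $x$.  Let $u_i(t)$ be the
largest value of a path from $s$ to $t$ of length between $1$ and $i$,
or $\bot$ if there is none.  By Lemmas~\ref{le:rel}(2)
and~\ref{le:closure}, $C_{st}(x)=\sup_i u_i(t)$.  By monotonicity,
\begin{equation*}
  u_{i+1}(t)=\max\bigl(\{u_i(t)\}\cup\{f(u_i(r))\mid(r,f,t)\in T\}\bigr)\,.
\end{equation*}
Each finite $u_i(t)$ arises from $x$ by at most $i$ affine maps from the
input, and each such map adds at most linearly many bits in the size of
its coefficients.  So $u_1,\dots,u_{n+1}$ are computable in polynomial
time.

Let $U$ be the set of states reachable in the underlying graph, by a
possibly empty path, from some $r$ with $u_{n+1}(r)>u_n(r)$.  Outside
$U$ we have $u_{n+1}=u_n$, and no transition leaves $U$.  Hence the
recurrence is stationary outside $U$, and $C_{st}(x)=u_n(t)$ for
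$t\notin U$.

Now let $u_{n+1}(r)>u_n(r)$.  A path attaining $u_{n+1}(r)$ has length
$n+1$, so two of its nonempty prefixes end in the same state $q$.  Let
$y$ be the value of the shorter prefix and $y'$ that of the longer;
neither is $\bot$.  If $y'\le y$, deleting the loop between them would
give $u_n(r)\ge u_{n+1}(r)$.  So $y'>y$, and by Lemma~\ref{le:rel}(3)
repeating the loop reaches arbitrarily high levels at $q$.  Since all
labels tend to $\infty$, the same holds at every state reachable from
$q$ in the graph.  Thus $C_{st}(x)=\infty$ for all $t\in U$.

\smallskip\noindent\emph{Deciding $C_{tt}^\omega(\infty)$.}\quad
Let $w(f)=\lim_{x\to\infty}(f(x)-x)\in[-\infty,\infty]$, where
$\bot-x=-\infty$.  The limit exists by~\eqref{eq:gain}.  Call $f$
\emph{tame} if $w(f)$ is infinite or $f(x)=x+w(f)$ for all large $x$.
For tame $f$, $f^\omega(\infty)$ holds iff $w(f)\ge0$.  A piecewise
affine function is tame, and $w$ can be read off its last piece.  For
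tame $f$ and $g$, inspecting large arguments shows that $f\vee g$, $gf$
and $f^*$ are tame, with
\begin{gather*}
  w(f\vee g)=\max(w(f),w(g))\,,\qquad w(gf)=w(f)+w(g)\,,\\
  w(f^*)=
  \begin{cases}
    0&\text{if }w(f)\le0\,,\\
    \infty&\text{otherwise}\,,
  \end{cases}
\end{gather*}
where $-\infty$ is absorbing for $+$.  So we obtain $w(C_{tt})$ by
running~\eqref{eq:closure} on these numbers.  After clearing
denominators, the finite entries are integers, and a bound on their
absolute values at most doubles in each of the $n$ rounds.  This takes
polynomial time. \qed

\medskip\noindent\textbf{The matrix formulas.}\quad
For a matrix $M$ over $\E$, an \emph{$M$-step} leads from $(j,x)$ to
$(i,y)$ if $x\step{M_{ij}}y$.  Matrices are added and multiplied using
$\vee$ and composition, and they act on row vectors of predicates by
disjunction and composition.  For a square matrix
$M=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ with $a$
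of size $k\times k$, put $p=a\vee bd^*c$ and $q=d\vee ca^*b$.
Following~\cite{EFLQ13}, but starting from~\eqref{eq:omega} in size $1$,
define recursively
\begin{gather*}
  M^*=\begin{bmatrix}p^*&p^*bd^*\\q^*ca^*&q^*\end{bmatrix},\qquad
  M^{\omega_k}=\begin{bmatrix}p^\omega\quad&p^\omega bd^*\end{bmatrix},\\
  M^\omega=\begin{bmatrix}p^\omega\vee d^\omega cp^*\quad&
    q^\omega\vee a^\omega bq^*\end{bmatrix}.
\end{gather*}
If $k$ is the size of $M$, then $M^{\omega_k}$ means $M^\omega$.

\begin{proposition}
  \label{pr:matrix}
  Let $x$ and $y$ be levels.  Then $y\le M^*_{ij}(x)$ iff zero or more
  $M$-steps lead from $(j,x)$ to some $(i,y')$ with $y'\ge y$.
  Moreover, $M^\omega_j(x)$ holds iff an infinite chain of $M$-steps
  starts in $(j,x)$, and $M^{\omega_k}_j(x)$ holds iff some such chain
  visits $\{1,\dots,k\}$ infinitely often.
\end{proposition}

\begin{proof}
  By Lemma~\ref{le:rel}(1,2), sum and product of matrices give union and
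  composition of steps.  Every predicate $u$ which occurs is monotone,
  false at $\bot$, and true at $\infty$ only if true at some level.
  This holds for~\eqref{eq:omega} and is preserved by disjunction and by
  composition with energy functions.  Hence $u(f(x))$ holds iff
  $x\step f y$ for some level $y$ satisfying $u$.  Also, a step
  available from one level is available from every higher level, so
  discarding energy between steps creates no new chains.

  We use induction on the size of $M$.  Size $1$ is
  Lemma~\ref{le:rel}(3), with $g=\id$, and Lemma~\ref{le:rel}(4).  In
  larger size, the induction hypothesis shows that $p$-steps are the
  chains from the first block up to their first return to it, and that
  $bd^*$-steps are the chains from the second block up to their first
  entry into the first.  Cutting chains at their visits to the first
  block gives the first row of $M^*$ and both entries of
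  $M^{\omega_k}$.  An infinite chain from the first block either returns
  infinitely often ($p^\omega$), or returns finitely often and then
  leaves for good ($d^\omega cp^*$).  This gives the first entry of
  $M^\omega$.  The remaining entries are symmetric. \qed
\end{proof}

Taking $M_{ts}=C^{(0)}_{st}$ and $F=\{1,\dots,k\}$ yields
\cite[Thm.~1]{EFLQ13} and the corrected form of~\cite[Thm.~2]{EFLQ13}.

\end{document}
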